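\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TV}{\operatorname{T.V.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}
\title[Hypersonic Similarity with Arbitrarily Large Data]
{Hypersonic Similarity for Steady Potential Flow with Arbitrarily Large Data: Existence and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hypersonic similarity law for two-dimensional steady potential flow past a curved wedge, for every adiabatic exponent $1\le\gamma<3$ and for data of arbitrarily large total variation. Earlier results require the data to be small, or require $\gamma-1$ times their variation to be small. We first show that wave interactions never increase the total variation of the flow angle, as long as the Mach number is at least $2/\sqrt{3-\gamma}$. This gives global entropy solutions, possibly containing vacuum, and their convergence along subsequences to solutions of the hypersonic small-disturbance equations. Under an explicit condition that excludes cavitation, we then show that the small-disturbance problem is globally Lipschitz stable in $L^1$ for large data. It follows that its solution is unique and that the error in the similarity law has the optimal order $M_\infty^{-2}$.
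\end{abstract}
\maketitle

\section{Introduction and Main result}

Consider a gas that meets a slender wedge of thickness $\tau$ at a high Mach number $M_\infty$. The hypersonic similarity law of Tsien \cite{tsien} and Van Dyke \cite{dyke} asserts that, after a scaling, the flow depends to leading order only on the parameter $a_\infty=\tau M_\infty$. The scaled disturbances are of the size of the sound speed, so the law is a statement about large solutions with strong shocks.

We study it for the steady potential flow equations
\[
\operatorname{div}(\tilde\rho\tilde{\mathbf u})=0,\qquad \operatorname{curl}\tilde{\mathbf u}=0,\qquad
\frac{|\tilde{\mathbf u}|^2}{2}+\frac{\tilde\rho^{\gamma-1}-1}{\gamma-1}=\text{const},
\]
where the last fraction means $\ln\tilde\rho$ if $\gamma=1$. The two sides of the wedge do not interact, and we take the upper one, $\tilde y>\tau b(\tilde x)$. Put
\[
(\tilde x,\tilde y)=(x,\tau y),\qquad \tilde{\mathbf u}=U_\infty(1+\tau^2u,\tau v),\qquad\tilde\rho=\rho_\infty\rho,
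\]
and
\[
\kappa=\frac{\gamma-1}{2},\qquad c(\rho)=\frac{\rho^\kappa}{a_\infty},\qquad h(\rho)=\int_1^\rho c^2\,\frac{d\rho}{\rho}.
\]
In $\Omega=\{x>0,\ y>b(x)\}$ the equations become
\begin{equation}\label{sys}
\partial_x\big(\rho(1+\tau^2u)\big)+\partial_y(\rho v)=0,\qquad \partial_xv-\partial_yu=0,
\end{equation}
where $u$ is determined by $u+\frac12(v^2+\tau^2u^2)+h(\rho)=0$ and $1+\tau^2u>0$. We write \eqref{sys} as $\partial_xW(U)+\partial_yF(U)=0$ with $U=(\rho,v)$, and impose
\begin{equation}\label{data}
U(0,y)=U_0(y)\quad(y>0),\qquad v=(1+\tau^2u)\,b'(x)\quad\text{on } y=b(x).
\end{equation}
For $\tau=0$, \eqref{sys} is the hypersonic small-disturbance system
\begin{equation}\label{hsd}
\partial_x\rho+\partial_y(\rho v)=0,\qquad\partial_xv+\partial_y\big(\tfrac12v^2+h(\rho)\big)=0 .
\end{equation}

The speed $q$, the scaled flow angle $\theta$ and the scaled Prandtl--Meyer function $\sigma$ are defined by
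\begin{gather*}
q^2=1-2\tau^2h,\qquad (1+\tau^2u,\tau v)=q(\cos\tau\theta,\sin\tau\theta),\\
\sigma(\rho)=\int_1^\rho\frac cq\sqrt{1-m}\,\frac{d\rho}{\rho},\qquad m=\frac{\tau^2c^2}{q^2}.
\end{gather*}
Here $m^{-1/2}$ is the local Mach number. The wall has the angle $\theta_b=\tau^{-1}\arctan(\tau b')$. With $\Psi(\rho)=\int_1^\rho c^2q^{-2}\rho^{-2}d\rho$, we use the entropy pair
\[
\eta=\theta v+u+\Psi\rho(1+\tau^2u),\qquad\psi=\frac{v-\theta}{\tau^2}-\theta u+\Psi\rho v .
\]
At $\tau=0$ all these formulas are understood as limits. Thus $\theta=v$, $\sigma=\sigma^{(0)}:=\int_1^\rho c\,d\rho/\rho$, and $(\eta,\psi)=(\frac12v^2-h+\rho\Psi,\ \frac13v^3+\rho v\Psi)$.

\begin{definition}[Entropy solutions]\label{def}
Let $U$ be bounded, with $\rho\ge0$ (and $\inf\rho>0$ if $\gamma=1$) and $\sup_x\TV U(x,\cdot)<\infty$. We call $U$ an entropy solution of \eqref{sys}--\eqref{data} if:
\begin{itemize}
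\item[(i)] $x\mapsto U(x,b(x)+\cdot)$ is continuous into $L^1_{loc}([0,\infty))$ and equals $U_0$ at $x=0$;
\item[(ii)] \eqref{sys} holds in $\mathcal D'(\Omega)$, and its first equation also holds weakly for test functions that do not vanish on the wall;
\item[(iii)] $\partial_x\eta+\partial_y\psi\le0$ in $\mathcal D'(\Omega)$.
\end{itemize}
\end{definition}

Away from vacuum, (ii) contains the slip condition, and (iii) implies the entropy inequality for every convex entropy (Remark \ref{rem:ent}).

The first proof of the similarity law is due to Kuang, Xiang and Zhang \cite{kxz1}. They treat a straight wedge $b=b_0x$, with $\gamma$ near $1$, under the Nishida--Smoller type condition
\begin{equation}\label{NS}
(\gamma-1+\tau^2)\big(\TV U_0+|b_0|\big)\le C .
\end{equation}
Our first result removes \eqref{NS} and allows a curved wall.

\begin{theorem}[Existence and similarity]\label{thm1}
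Let $1\le\gamma<3$ and $a_\infty>0$. Let $U_0\in BV(0,\infty)$ with $\inf\rho_0>0$, and let $b$ be Lipschitz with $b(0)=0$ and $b'\in BV(0,\infty)$. There are $\tau_0>0$ and $C$ such that, for each $\tau\in[0,\tau_0]$, problem \eqref{sys}--\eqref{data} has a global entropy solution $U^{(\tau)}$ which satisfies, for all $x>0$,
\begin{gather}
\TV\theta^{(\tau)}(x,\cdot)\le\TV\theta(U_0)+\TV\sigma(\rho_0)+|\theta(U_0(0+))-\theta_b(0+)|+\TV\theta_b,\label{tvtheta}\\
\|U^{(\tau)}(x,\cdot)\|_{L^\infty}+\TV U^{(\tau)}(x,\cdot)\le C.\label{tvU}
\end{gather}
Every sequence $\tau_n\to0$ has a subsequence along which $U^{(\tau_n)}$ converges in $L^1_{loc}$ to an entropy solution of the problem with $\tau=0$.
\end{theorem}

These solutions may contain vacuum. To exclude it, call
\[
\mathcal Z=\{U:\ v+\sigma^{(0)}(\rho)\ge w_-,\ \ v-\sigma^{(0)}(\rho)\le z_+\}
\]
a \emph{regular region} if $w_-+z_+\le2\inf b'$ and, when $\gamma>1$,
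\begin{equation}\label{NV}
w_--z_+>-\frac{4}{(\gamma-1)a_\infty}.
\end{equation}
The density has a positive lower bound on such a region.

\begin{theorem}[Uniqueness and optimal rate]\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that $U_0$ takes its values in a regular region $\mathcal Z$.
\begin{itemize}
\item[(i)] $U^{(0)}$ is the only entropy solution for $\tau=0$ whose values lie in some regular region. For data $U_0,U_0'$ with values in $\mathcal Z$, whose sup norms and variations are at most $V$,
\[
\|U^{(0)}(x,\cdot)-U'^{(0)}(x,\cdot)\|_{L^1}\le L\|U_0-U_0'\|_{L^1}\qquad(x>0),
\]
where $L$ depends only on $\gamma,a_\infty,b,\mathcal Z$ and $V$.
\item[(ii)] There are $\tau_1>0$ and $C$ such that
\begin{equation}\label{rate}
\|U^{(\tau)}(x,\cdot)-U^{(0)}(x,\cdot)\|_{L^1(b(x),\infty)}\le C\,x\,\tau^2\qquad(x>0,\ 0<\tau\le\tau_1).
\end{equation}
\item[(iii)] The order $x\tau^2$ cannot be improved.
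\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis of Theorem \ref{thm2} is void if $\gamma=1$. For the uniform stream $U_0=(1,0)$ it reads $\inf b'>-2/((\gamma-1)a_\infty)$, the slope at which an expansion of that stream reaches vacuum. It follows from \eqref{NS} when $C$ is small and $v_0$ vanishes at infinity. It puts no bound on the total variation. Estimate \eqref{rate} does not depend on how $U^{(\tau)}$ is constructed; see Proposition \ref{prop:err}.
\end{remark}

\begin{remark}
We prove nothing for $\gamma\ge3$, where the monotonicity behind \eqref{tvtheta} fails (Remark \ref{rem:sharp}). We also do not prove uniqueness or a rate in the presence of vacuum.
\end{remark}

The main difficulty is that Glimm's interaction potential gives no control of large data when $\gamma-1$ is not small. We replace it by an exact property of the shock polar: the Riemann solution has the least variation of $\theta$ among all chains of waves with the same end states. The second difficulty is $L^1$ stability. We estimate the shifts of wave fronts with exponential weights built from the density behind each front and from the rarefaction waves alone. The total amount of rarefaction never increases, so no smallness is needed.

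The rate \eqref{rate} was known for small $BV$ data, for potential flow \cite{kxz2} and for the full Euler equations \cite{ckxz1}. For large data the closest result is that of Chen, Kuang, Xiang and Zhang \cite{ckxz2}. Under \eqref{NS} and for a straight wedge, they compare $U^{(\tau)}$ with the \emph{isothermal} small-disturbance solution and obtain the error $O(x(\gamma-1+\tau^2))$. For a fixed gas with $\gamma>1$ this does not tend to zero with $\tau$. Hypersonic flow past a fixed curved wedge is a different regime, studied in \cite{hq}.

Non-increasing functionals for large data go back to Nishida \cite{nishida} and Bakhvalov \cite{bakh}, and conditions like \eqref{NS} to Nishida and Smoller \cite{ns}. DiPerna \cite{diperna} applied the Glimm scheme to the Cauchy problem for \eqref{hsd} with $1<\gamma<3$ and large data, so existence in that special case is not new; see \cite{lkt} for compensated compactness. Entropies like $\eta$ are used in \cite{ohw,csw}, and the Mach number $2/\sqrt{3-\gamma}$ also occurs in the invariant regions of \cite{csw}. Our front tracking scheme is a variant of that of Bressan and Colombo \cite{bc1}, from whom we also take the method of shifting fronts. For large data, $L^1$ stability is known locally in time \cite{bc2,lewicka} and globally for isothermal gas dynamics \cite{cr}; the latter result is the basis of \cite{ckxz2}. Section \ref{sec:rate} adapts an argument of Bressan and De Lellis \cite{bdl}.

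Section \ref{sec:riem} describes the shock polar and the Riemann solutions, and Section \ref{sec:int} gives the interaction estimate. Theorem \ref{thm1} is proved in Section \ref{sec:glimm}. Section \ref{sec:stab} establishes the $L^1$ stability of \eqref{hsd}, and Section \ref{sec:rate} proves Theorem \ref{thm2}. Throughout, ``left'' means smaller $y$.

\section{Riemann problem of the initial-boundary value problem}\label{sec:riem}

We consider states with $|\theta|\le\Theta$ and $\rho_*\le\rho\le\rho^*$, where $\rho_*=0$ if $\gamma>1$ and $\rho_*>0$ if $\gamma=1$. These bounds are chosen in Section \ref{sec:glimm}. We take $\tau$ so small that on this set
\begin{equation}\label{mach}
m\le\frac{3-\gamma}{4}=\frac{1-\kappa}2,\qquad\tfrac12\le q^2\le2,
\end{equation}
and the slopes of all waves below are bounded independently of $\tau$. Let $\sigma_\vac=\sigma(0+)$, which is finite exactly when $\gamma>1$. We shall use
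\begin{equation}\label{der}
\frac{d\ln q}{d\ln\rho}=-m,\qquad\frac{dm}{d\ln\rho}=2m(\kappa+m).
\end{equation}

\subsection{Riemann invariants and the shock curves}
The Riemann invariants are $w=\theta+\sigma$ and $z=\theta-\sigma$. Across a centered $1$-rarefaction $w$ is constant, and across a $2$-rarefaction $z$ is constant. In both, $\theta$ increases with $y$. If $\gamma>1$ there is also the \emph{vacuum fan}, in which $\rho=0$ and the velocity is radial, so that again $\theta$ increases with $y$.

Across a jump, the tangential velocity and the mass flux $\tau j$ are continuous. Let the indices $0$ and $1$ mark the upstream and downstream sides. Bernoulli's law gives
\begin{equation}\label{j}
j^2=\frac{2(h_1-h_0)}{\rho_0^{-2}-\rho_1^{-2}},
\end{equation}
and in the physical plane the front makes the angle $\arcsin(\tau j/(\rho_iq_i))$ with the velocity on side $i$. Since $dh=-\frac12(\rho c)^2d(\rho^{-2})$, the number $j^2$ is a mean value of the increasing function $(\rho c)^2$. Hence the jumps with $\rho_1>\rho_0$, which we call \emph{shocks}, satisfy the Lax inequalities, and their slope is monotone in $\rho_1$. A $1$-shock has its upstream state on the left, and a $2$-shock has it on the right. In both cases $\theta$ drops from left to right by an amount $D=D(\sigma_0,\sigma_1)$.

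The jump conditions imply $(\rho_1\tilde{\mathbf u}_1-\rho_0\tilde{\mathbf u}_0)\cdot(\tilde{\mathbf u}_1-\tilde{\mathbf u}_0)=0$, that is, $\cos\tau D=(\rho_0q_0^2+\rho_1q_1^2)/((\rho_0+\rho_1)q_0q_1)$. Equivalently,
\begin{equation}\label{polar}
\tan^2\frac{\tau D}{2}=\tanh\frac X2\,\tanh\frac Y2,\qquad X=\ln\frac{\rho_1q_1}{\rho_0q_0},\quad Y=\ln\frac{q_0}{q_1}.
\end{equation}
Put $\ell=X+Y=\ln(\rho_1/\rho_0)$. Then $D/\ell$ and $j$ are smooth in $(\rho_0,\rho_1,\tau^2)$ for $0<\rho_0\le\rho_1$, up to $\tau=0$, where $D^2=2(h_1-h_0)\tanh(\ell/2)$. Shocks with $\rho_0=0$ are defined by continuity. We write $D_i=\partial D/\partial\sigma_i$.

\begin{lemma}\label{lem:polar}
Let $0<\rho_0<\rho_1$ and $m(\rho_1)\le(3-\gamma)/4$. Then
\begin{itemize}
\item[(a)] $0<-D_0\le D_1\le1$;
\item[(b)] $\partial D_1/\partial\sigma_0\ge0$;
\item[(c)] $D_1\ge1/\cosh(\ell/2)$ and $D_1^2\ge\max\{\kappa,(1+2\ell)^{-1}\}$.
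\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may take $\tau>0$. Let $k=\sqrt{(1-m)/m}$. By \eqref{der}, $d\ln(\rho q)=\tau k\,d\sigma$ and $-d\ln q=\tau k^{-1}d\sigma$. Logarithmic differentiation of \eqref{polar} gives
\[
|D_i|=\frac{\sin\tau D}{2}\Big(\frac{k_i}{\sinh X}+\frac1{k_i\sinh Y}\Big),\qquad D_0<0<D_1 .
\]
Also, \eqref{polar} gives $\sin\tau D=\sqrt{\sinh X\sinh Y}/\cosh(\ell/2)$. Therefore
\begin{equation}\label{Di}
|D_i|=\frac{\cosh E_i}{\cosh(\ell/2)},\qquad e^{2E_i}:=\frac{\sinh X}{k_i^2\sinh Y}.
\end{equation}
Let $f=\rho q\sqrt{1-m}$, and let $\int$ denote integration in $\ln\rho$ from $\rho_0$ to $\rho_1$. Then $\sinh X=\int f^2/(\rho_0q_0\rho_1q_1)$ and $\sinh Y=\tau^2\int c^2/(q_0q_1)$, so
\begin{equation}\label{Ei}
e^{2E_i}=\frac{\rho_i^2}{\rho_0\rho_1}\cdot\frac{\int f^2/f_i^2}{\int c^2/c_i^2}.
\end{equation}
By \eqref{der},
\[
\frac{d\ln c}{d\ln\rho}=\kappa,\qquad\frac{d\ln f}{d\ln\rho}=\kappa+\chi,\qquad\chi:=\frac{1-\kappa-2m}{1-m}.
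\]
Our assumption gives $0\le\chi\le1-\kappa$, and $\chi$ decreases with $\rho$. So $\ln f$ is concave in $\ln\rho$, and its chord has a slope $\mu\ge\kappa$. Hence
\[
\int\frac{f^2}{f_0f_1}\ge\int_{-\ell/2}^{\ell/2}e^{2\mu r}dr\ge\int_{-\ell/2}^{\ell/2}e^{2\kappa r}dr=\int\frac{c^2}{c_0c_1},
\]
which says that $E_0+E_1\ge0$. Since $k_0\ge k_1$, also $E_1\ge E_0$. Thus $E_1\ge|E_0|$, and $-D_0\le D_1$.

Now fix $\rho_1$ and vary $\ell$. As $f/c$ is non-decreasing, \eqref{Ei} gives
\begin{equation}\label{E1}
2\frac{dE_1}{d\ell}=1+\frac{f_0^2}{\int f^2}-\frac{c_0^2}{\int c^2}\le1 .
\end{equation}
Since $E_1\to0$ as $\ell\to0$, we get $0\le E_1\le\ell/2$, so $1/\cosh(\ell/2)\le D_1\le1$. Moreover,
\[
\frac{d\ln D_1}{d\ell}=\frac{dE_1}{d\ell}\tanh E_1-\frac12\tanh\frac\ell2\le0,
\]
which is (b). Finally, $D_1^2\ge e^{2E_1-\ell}=(\int f^2/f_1^2)/(\int c^2/c_1^2)$. The numerator is at least $(1-e^{-2\ell})/2\ge\ell/(1+2\ell)$, because $\kappa+\chi\le1$. The denominator is at most $\ell$, and at most $(1-e^{-2\ell})/(2\kappa)$. This proves (c).
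\end{proof}

If $\gamma=1$, then $\ell\le2a_\infty(\sigma_1-\sigma_0)$ by \eqref{mach}. So (c) shows that across any elementary wave
\begin{equation}\label{G}
|\Delta\sigma|\le G(|\Delta\theta|),\qquad G(r):=\begin{cases}r/\sqrt\kappa,&\gamma>1,\\ r+4a_\infty r^2,&\gamma=1.\end{cases}
\end{equation}
The function $G$ is superadditive.

\begin{lemma}\label{lem:ent}
Shocks, rarefactions and vacuum fans satisfy $\partial_x\eta+\partial_y\psi\le0$. A jump between positive densities that satisfies the jump conditions and this inequality is a shock.
\end{lemma}

\begin{proof}
Differentiation gives $d\eta=\Psi\,dW_1+\theta\,dW_2$ and $d\psi=\Psi\,dF_1+\theta\,dF_2$. So equality holds in continuous waves.

Consider a jump of slope $\lambda$ between positive densities. Join its two states by the curve, parametrized by $\rho$, on which the tangential velocity is constant. On it $F_2-\lambda W_2$ is constant, and $J=F_1-\lambda W_1$ is a fixed multiple of $\rho n$, where $\tau n$ is the normal velocity. Since $n^2+2h$ is constant, $d(\rho n)^2/d\rho=2\rho(n^2-c^2)$, which changes sign once, from plus to minus. Hence $|J|$ exceeds its common end value $|J_0|$ inside the curve. Integrating from left to right,
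\[
[\psi-\lambda\eta]=\int\Psi\,dJ=-\int(J-J_0)\,d\Psi .
\]
This is negative if the density increases in the direction of the flow, and positive if it decreases. Shocks with $\rho_0=0$ follow by continuity.
\end{proof}

\begin{remark}\label{rem:ent}
The shock slope is monotone along the shock curve. By Lax's formula for the entropy production, shocks therefore dissipate every convex entropy; see \cite[Chapter 8]{dafermos}. By the chain rule for $BV$ functions, so does every entropy solution, away from vacuum.
\end{remark}

\subsection{Riemann solutions}
Let $\varphi(\sigma_0,\sigma_1)=D(\sigma_0,\sigma_1)$ if $\sigma_1>\sigma_0$, and $\varphi(\sigma_0,\sigma_1)=\sigma_1-\sigma_0$ otherwise. The Riemann problem with states $U_L,U_R$ is solved by a $1$-wave and a $2$-wave, whose middle state is given by
\begin{equation}\label{mid}
\theta_L-\varphi(\sigma_L,\sigma_M)=\theta_M=\theta_R+\varphi(\sigma_R,\sigma_M).
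\end{equation}
Since $\varphi$ increases strictly with its second argument, $\sigma_M$ is unique. If $w_L-z_R<2\sigma_\vac$, there is no root, and the solution consists of two rarefactions with a vacuum fan between them. At a wall of angle $\theta_b$, with $U_R$ on its right, we solve $\theta_b=\theta_R+\varphi(\sigma_R,\sigma_M)$ in the same way. The solution is a single $2$-wave, possibly preceded by a vacuum fan, and $\theta$ is monotone across it.

Because $D\le\sigma_1-\sigma_0$, every state of a Riemann solution satisfies
\begin{equation}\label{inv}
w\ge w_L,\qquad z\le z_R .
\end{equation}
At the wall the same holds with $w_L$ replaced by $2\theta_b-z_R$. By \eqref{G},
\begin{equation}\label{upper}
\sigma_M\le\max\{\sigma_L,\sigma_R\}+G(|\theta_L-\theta_R|),
\end{equation}
and similarly at the wall. The Riemann problems are thus solvable whenever these bounds keep the density in $[\rho_*,\rho^*]$.

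\section{Local interaction estimates}\label{sec:int}

Let $d(U_L,U_R)$ be the total variation of $\theta$ in the Riemann solution. If this solution has two shocks or none, then $\theta$ is monotone in it. Otherwise $\sigma$ is monotone. Hence
\begin{equation}\label{dbound}
d(U_L,U_R)\le\max\{|\theta_L-\theta_R|,|\sigma_L-\sigma_R|\}.
\end{equation}
A \emph{chain} is a finite sequence of shocks, rarefactions and vacuum fans, of any families and in any order, each starting at the state where the previous one ends. One inequality covers all interactions.

\begin{proposition}\label{prop:tvd}
Let a chain join $U_L$ to $U_R$, and let $V$ be the total variation of $\theta$ along it. Suppose that its states satisfy $\sigma\le\sigma(\rho^*)-G(V)$. Then $d(U_L,U_R)\le V$.
\end{proposition}

\begin{proof}
Extend $D$ symmetrically. By Lemma \ref{lem:polar}(a), $D$ increases when the interval between its arguments is enlarged. For $\sigma_0<\sigma_1<\sigma_2$, part (b) gives
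\[
D(\sigma_0,\sigma_2)-D(\sigma_0,\sigma_1)=\int_{\sigma_1}^{\sigma_2}D_1(\sigma_0,r)\,dr\le D(\sigma_1,\sigma_2).
\]
So $D$ is a metric.

The claim is clear if $\theta$ is monotone in the Riemann solution. By symmetry, we may thus assume that this solution consists of a $1$-shock and a $2$-rarefaction, so that $z_M=z_R$. Along any chain from $U_L$ to $U_R$, the variation of $\theta$ is $\theta_R-\theta_L$ plus twice the sum of the shock deflections. We must therefore show that the deflections in the given chain add up to at least $D(\sigma_L,\sigma_M)$.

For a state $U$ with $z(U)>z_R$, let $s=s(U)>\sigma$ solve
\[
\theta-D(\sigma,s)-s=z_R,\qquad\text{and put}\quad\Phi(U)=D(\sigma,s)=\theta-z_R-s .
\]
On the chain $s\le\sigma_R+V\le\sigma(\rho^*)$, so $s$ exists. Put $\Phi(U)=0$ if $z(U)\le z_R$. Then $\Phi$ is continuous, $\Phi(U_L)=D(\sigma_L,\sigma_M)$ and $\Phi(U_R)=0$.

Where $\Phi>0$, we have $d\Phi=(D_1\,d\theta+D_0\,d\sigma)/(1+D_1)$. In rarefactions and vacuum fans $d\theta\ge|d\sigma|$. By (a), $\Phi$ does not decrease across them.

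It remains to consider a shock from $U^-$ to $U^+$, of deflection $\alpha=\theta^--\theta^+=D(\sigma^-,\sigma^+)$, and to prove $\Phi(U^+)\ge\Phi(U^-)-\alpha$. Assume that $e:=\Phi(U^-)-\alpha>0$, and let $s=s(U^-)$. Then $D(\sigma^-,s)>D(\sigma^-,\sigma^+)$, so $s>\sigma^+$. By the triangle inequality,
\[
\theta^+-z_R-s=e\le D(\sigma^+,s).
\]
The equality gives $z(U^+)>z_R$, and the inequality gives $s(U^+)\le s$. Hence $\Phi(U^+)=\theta^+-z_R-s(U^+)\ge e$.
\end{proof}

\begin{remark}\label{rem:sharp}
The proof uses only (a) and (b), hence only the bound $M\ge2/\sqrt{3-\gamma}$ on the local Mach number $M$. This bound is sharp. If $(3-\gamma)/4<m<1$, then $\chi<0$, and \eqref{Di} and \eqref{E1} give $D_1=1+\frac18((1-\chi)^2-1)\ell^2+O(\ell^3)$. Two equal weak shocks of one family then merge with a reflected rarefaction, and the variation of $\theta$ increases. For $\gamma\ge3$ this happens at every finite Mach number.
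\end{remark}

\begin{remark}
Under \eqref{mach}, merging shocks never reflect a rarefaction, since $D$ is a metric. This differs from the isentropic Euler equations, and from the pattern listed in Lemma 3.5(3) of the arXiv version of \cite{kxz1}. We use none of the interaction estimates of that paper.
\end{remark}

\section{Global entropy solutions with large data}\label{sec:glimm}

\subsection{Glimm scheme along the wall}
Choose the following constants so that the stated conditions hold for all small $\tau$. Let $V$ bound the right side of \eqref{tvtheta}. Take $w_-,z_+$ with $w(U_0)\ge w_-$, $z(U_0)\le z_+$ and $w_-+z_+\le2\inf\theta_b$. Let $\Theta=\sup|b'|+2V$, and take $\rho^*$ with
\[
\sigma(\rho^*)>\sigma(\rho_0(\infty))+2G(V).
\]
If $\gamma=1$, take $\rho_*$ with $2\sigma(\rho_*)<w_--z_+$. These choices are possible because $\sigma\to\sigma^{(0)}$ locally uniformly as $\tau\to0$. Then fix $\tau_0$ as required in Section \ref{sec:riem}.

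Let $x_k=k\Delta x$, let $b_\Delta$ interpolate $b$ linearly at these points, and let $\theta_{b,k}$ be its angle on $(x_k,x_{k+1})$. Fix the ratio $\Delta y/\Delta x$ larger than $\sup|b'|$ plus the bound on the wave slopes. Replace $U_0$ by $U_0(\infty)$ for $y>1/\Delta x$, and pick a random sequence $\vartheta_k\in(-1,1)$.

At $x=x_k$, on the cell $2n\Delta y<y-b(x_k)<(2n+2)\Delta y$, $n\ge0$, let $U_\Delta$ equal its previous value at $y=b(x_k)+(2n+1+\vartheta_k)\Delta y$. Then solve the Riemann problems between the cells and at the wall, up to $x_{k+1}$.

\subsection{Glimm-type functional and the global existence of entropy solutions}
For $x_k<x<x_{k+1}$ put
\[
\mathscr F_k=\TV\theta(U_\Delta(x,\cdot))+\sum_{l>k}|\theta_{b,l}-\theta_{b,l-1}| .
\]

\begin{lemma}\label{lem:glimm}
The scheme is defined for all $k$. We have $\mathscr F_{k+1}\le\mathscr F_k$, and $\mathscr F_0$ is at most the right side of \eqref{tvtheta}. All states satisfy $w\ge w_-$ and $z\le z_+$, and $\TV\sigma(U_\Delta(x,\cdot))\le G(V)$.
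\end{lemma}

\begin{proof}
The bound on $\mathscr F_0$ follows from \eqref{dbound}, and the bounds on $w,z$ from \eqref{inv}. Suppose that $\mathscr F_k\le V$. The profile $U_\Delta(x_{k+1}-,\cdot)$ is a chain ending at $U_0(\infty)$. By \eqref{G}, the variation of $\sigma$ along it is at most $G(V)$, so $\sigma\le\sigma(\rho^*)-G(V)$. By \eqref{upper}, the next Riemann problems are solvable.

Two consecutive sampled states are joined by a part of this chain, and different parts do not overlap. Proposition \ref{prop:tvd} bounds the variation of $\theta$ in each new Riemann solution by its variation in the corresponding part. At the wall the new variation is $|\theta-\theta_{b,k+1}|$, with $\theta$ taken at the first sampled state. This is at most $|\theta_{b,k+1}-\theta_{b,k}|$ plus the variation along the part of the chain before that state. Summing gives $\mathscr F_{k+1}\le\mathscr F_k$.
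\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The functions $U$, $W$, $F$, $\eta$ and $\psi$ are Lipschitz in $(\theta,\sigma)$, uniformly in $\tau$. This holds up to vacuum, since there $d\sigma/d\ln\rho\ge c/2$, $\rho=O(c)$ and $\rho\Psi=O(c)$. By Lemma \ref{lem:glimm}, they are all bounded and of bounded variation in $y$, uniformly in $x$, $\Delta x$ and $\tau$. In the coordinate $y-b_\Delta(x)$, the $L^1$ distance between the profiles of $(\theta,\sigma)$ at $x$ and $x'$ is at most $C(|x-x'|+\Delta x)$.

In each strip, $U_\Delta$ is an exact solution, with zero mass flux through the polygonal wall, and it satisfies the entropy inequality by Lemma \ref{lem:ent}. Glimm's consistency argument \cite{glimm} (see also \cite[Chapter 13]{dafermos}) uses only these facts. It shows that, for almost every sequence $(\vartheta_k)$, a subsequence of $U_\Delta$ converges to an entropy solution $U^{(\tau)}$. Estimates \eqref{tvtheta} and \eqref{tvU} follow by lower semicontinuity.

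The limits are Lipschitz in $x$ with values in $L^1_{loc}$, uniformly in $\tau$. By Helly's theorem, a subsequence of $U^{(\tau_n)}$ converges in $L^1_{loc}$, locally uniformly in $x$. As $\tau\to0$, the functions $W,F,\eta,\psi$ converge uniformly on our set of states. So the limit satisfies Definition \ref{def} with $\tau=0$.
\end{proof}

\section{$L^1$ stability of the hypersonic small-disturbance equations}\label{sec:stab}

From now on we write $t$ for $x$, and $\sigma,w,z,\varphi$ refer to $\tau=0$. Then $\theta=v$, $c=a_\infty^{-1}+\kappa\sigma$, and the flux of $v$ is
\[
B=\frac{v^2}2+h=\frac{1+\kappa}{8}(w^2+z^2)+\frac{1-\kappa}{4}wz+\frac{w-z}{2a_\infty}.
\]
Until Section \ref{sec:wall} we work on the whole line. Fix $V>0$ and $\sigma_*>\sigma_\vac$. The constants $C$ and $c_0>0$ depend only on $\gamma,a_\infty,V,\sigma_*$ and may change from line to line. We write $r\asymp r'$ if $r/r'\in[c_0,C]$.

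\subsection{Approximate Riemann solver}
Let $\eps>0$ be small and $\delta=\sqrt\eps$. Define $B^\eps$ by replacing $w^2$ and $z^2$ in $B$ with their piecewise linear interpolants on the grid $\eps\mathbb Z$. Then $B^\eps-B$ has Lipschitz constant $O(\eps)$. Put
\[
\varphi^\delta(\sigma_0,\sigma_1)=\delta+\varphi(\sigma_0+\delta,\sigma_1).
\]
This equals $\sigma_1-\sigma_0$ when $\sigma_1-\sigma_0\le\delta$. By \eqref{Di}, $|D_i|=1+O(\ell^2)$, so $\varphi$ is $C^2$. On compact sets away from vacuum, $\varphi^\delta$ is therefore bounded in $C^2$, and Lemma \ref{lem:polar} gives
\begin{equation}\label{phid}
\begin{gathered}
c_0\le-\partial_0\varphi^\delta\le\partial_1\varphi^\delta\le1,\qquad0\le\partial_0\partial_1\varphi^\delta\le C(\sigma_1-\sigma_0)_+,\\
0\le\varphi^\delta-\varphi\le C\delta(\sigma_1-\sigma_0)_+^2 .
\end{gathered}
\end{equation}
In particular \eqref{G}, \eqref{inv}, \eqref{dbound} and Proposition \ref{prop:tvd} hold with $\varphi^\delta$ in place of $\varphi$.

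A \emph{front} is a pair of states $U_L\ne U_R$ whose \emph{strength} $\alpha=v_L-v_R$ equals $\varphi^\delta(\sigma_L,\sigma_R)$ (a $1$-front) or $\varphi^\delta(\sigma_R,\sigma_L)$ (a $2$-front). We denote a front by its strength. It is a shock if $\alpha>0$. If $\alpha<0$ it is a rarefaction, and we require the varying invariant ($z$ or $w$) to stay in one closed grid cell, so that $|\alpha|\le\eps/2$. The speed of a front is
\[
\lambda_\alpha=[B^\eps]/[v].
\]
Its \emph{rear state} is $U_R$ for a $1$-front and $U_L$ for a $2$-front.

A \emph{list} $\Lambda$ is a finite chain of fronts. The \emph{Riemann list} of two states is obtained by solving \eqref{mid} with $\varphi^\delta$ and cutting the rarefactions at the grid points. A list is \emph{admissible} if $\sum|\alpha|<V$, if its last state satisfies $|v|+|\sigma|<V$, and if $w(U)-z(U')>2\sigma_*$ whenever the state $U$ precedes or equals $U'$. The states of admissible lists lie in a fixed compact set away from vacuum. Let $P$ be the sum of $|\alpha|$ over all rarefactions.

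Suppose that a block of consecutive fronts is replaced by its Riemann list. By \eqref{inv} and Proposition \ref{prop:tvd}, the list remains admissible and $\sum|\alpha|$ does not increase. Since $\sum\alpha$ is unchanged, $P$ does not increase either. All lists below are admissible.

By \eqref{phid}, a $2$-shock satisfies $\lambda_\alpha=v_i+j/\rho_i+O(\delta\alpha+\eps)$ for $i=L,R$, with $j$ as in \eqref{j}. Thus every $2$-front satisfies
\begin{equation}\label{speed}
\begin{gathered}
\lambda_\alpha\ge\max\{v_L,v_R\}+c_0,\qquad\big|\lambda_\alpha[\rho]-[\rho v]\big|\le C\delta|\alpha|,\\
v_R+c(\rho_R)+c_0\alpha_+-C\eps\le\lambda_\alpha\le v_L+c(\rho_L)-c_0\alpha_++C\eps .
\end{gathered}
\end{equation}
The scheme commutes with the reflection $(y,v)\mapsto(-y,-v)$, which gives the corresponding facts for $1$-fronts.

\begin{lemma}\label{lem:irred}
A list whose speeds increase strictly is the Riemann list of its end states.
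\end{lemma}

\begin{proof}
By \eqref{speed}, the $1$-fronts come first. Let $\alpha,\beta$ be adjacent $2$-fronts, with states $U_L,U_M,U_R$ and $\lambda_\alpha<\lambda_\beta$. By \eqref{speed}, $\alpha,\beta\le C\eps<\delta$. So the three states lie on a line $z=\text{const}$. On it $B^\eps$ is a convex, piecewise linear function of $v$, and the speeds are slopes of chords. Hence $v_L<v_R$. If one of the fronts were a shock, all three states would lie in the cell of the other, and the speeds would be equal. So both are rarefactions, in different cells. Each family is therefore a single front or a fan cut at the grid points.
\end{proof}

\subsection{Interactions and the weighted functional}
A \emph{move} replaces two adjacent fronts $\alpha$ (left) and $\beta$ (right), with $\lambda_\alpha\ge\lambda_\beta$, by their Riemann list. Let $U_L,U_M,U_R$ be the old states, and let $\sigma'$ be the value of $\sigma$ at the new middle state. The rear state of every outgoing front has $\sigma\ge\sigma'$.

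\begin{lemma}\label{lem:moves}
Up to reflection, a move is of one of the following types.
\begin{itemize}
\item[(A)] $\alpha$ is a $2$-front and $\beta$ a $1$-front. The outgoing waves have total strengths $\alpha'\asymp\alpha$ and $\beta'\asymp\beta$, and
\[
|\alpha'-\alpha|+|\beta'-\beta|\le C|\alpha\beta|,\qquad\sigma'-\sigma_L\asymp\beta,\qquad\sigma'-\sigma_R\asymp\alpha .
\]
The outgoing speeds are $\lambda_\alpha+O(|\beta|)$ and $\lambda_\beta+O(|\alpha|)$. If $\alpha,\beta\le\delta$, both fronts pass with unchanged strength. A rarefaction never grows, and it splits into at most two fronts, only when it crosses a shock stronger than $\delta$.
\item[(B)] Both are $2$-fronts, and $\alpha,\beta,\alpha+\beta\le\delta$. The outcome is one front of strength $\alpha+\beta$, or none. All moves with $\lambda_\alpha=\lambda_\beta$ are of this type.
\item[(C)] Both are $2$-fronts, and (B) does not apply. Then $\mu=\max\{\alpha,\beta\}>\delta/2$ and $\lambda_\alpha-\lambda_\beta\ge c_0\mu$. The outcome is a $2$-shock $\alpha'$ and a reflected $1$-wave of strength $\omega\asymp\sigma'-\sigma_L$, with $|\omega|\le C|\alpha\beta|\mu$. If $\alpha,\beta>0$, then $\omega\ge0$. If one of them is a rarefaction of strength $-e$, then $-(1-c_0)e\le\omega\le0$, so $P$ drops by at least $c_0e$.
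\end{itemize}
\end{lemma}

\begin{proof}
(A) Here $\sigma'$ solves
\[
\varphi^\delta(\sigma_L,\sigma')+\varphi^\delta(\sigma_R,\sigma')=\varphi^\delta(\sigma_M,\sigma_L)+\varphi^\delta(\sigma_M,\sigma_R).
\]
By \eqref{phid}, $\partial\sigma'/\partial\sigma_L$ and $\partial\sigma'/\partial\sigma_R$ lie in $[c_0,C]$. Also, $\sigma'=\sigma_R$ if $\alpha=0$, and $\sigma'=\sigma_L$ if $\beta=0$. This gives the relations $\asymp$. The $C^2$ function $\alpha'-\alpha=\beta-\beta'$ vanishes when $\alpha\beta=0$, so it is $O(|\alpha\beta|)$. If $\alpha,\beta\le\delta$, then $\sigma'=\sigma_L+\sigma_R-\sigma_M$, and each front keeps the range of its own invariant. A rarefaction cannot grow because $P$ does not increase.

The part $[B]/[v]$ of $\lambda_\beta$ is uniformly Lipschitz in the two states, which move by $O(|\alpha|)$. The remaining part $[B^\eps-B]/[v]$, and the effect of splitting, are $O(\eps)$. This suffices if $|\alpha|\ge\eps$. If $|\alpha|<\eps$, there is no splitting, and the remaining part is unchanged for $\beta\le\delta$ and has Lipschitz constant $O(\eps/\delta)$ for $\beta>\delta$.

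(B) The states lie on a line $z=\text{const}$. If $v_L<v_R$, convexity forces $\lambda_\alpha=\lambda_\beta$, and the three states lie in one cell. The last assertion follows from \eqref{speed}.

(C) The gap between the speeds follows from \eqref{speed}. The equation for $\sigma'$ can be written as
\begin{equation}\label{Delta}
\varphi^\delta(\sigma_L,\sigma')+\varphi^\delta(\sigma_R,\sigma')-\varphi^\delta(\sigma_R,\sigma_L)=\Delta:=\int_{\sigma_R}^{\sigma_M}\!\!\int_{\sigma_M}^{\sigma_L}\partial_0\partial_1\varphi^\delta(r,r')\,dr'\,dr .
\end{equation}
Hence $\omega=\varphi^\delta(\sigma_L,\sigma')\asymp\sigma'-\sigma_L\asymp\Delta$ and $|\omega|\le|\Delta|$. By \eqref{phid}, $\alpha\beta\Delta\ge0$ and $|\Delta|\le C|\alpha\beta|\mu$. If one front is a rarefaction, one of the two intervals has length $e$. Carrying out the other integration gives $|\Delta|\le(1-c_0)e$. In all cases $\sigma'>\sigma_R$, so the outgoing $2$-wave is a shock.
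\end{proof}

For a front $\alpha$ in a list, let $\sigma_\alpha$ be the value of $\sigma$ at its rear state. Let $A_\alpha$ be the total absolute strength of the $2$-rarefactions on its left and the $1$-rarefactions on its right. Given a real \emph{shift} $\xi_\alpha$ for each front, define
\begin{gather*}
\mathscr W_\alpha=\exp\big(-K_0\alpha_+-K_1\sigma_\alpha+K_2A_\alpha+K_3P\big),\\
N(\Lambda,\xi)=\sum_\alpha|\alpha||\xi_\alpha|\mathscr W_\alpha,\qquad\Upsilon(\Lambda)=\sum_\alpha|\alpha|\mathscr W_\alpha .
\end{gather*}
If a point where fronts meet is displaced by $(\zeta_0,\zeta_1)$, then a front of speed $\lambda$ through it is shifted by
\begin{equation}\label{shift}
\xi=\zeta_1-\lambda\zeta_0 .
\end{equation}

\begin{lemma}\label{lem:weight}
There are constants $K_0,\dots,K_3$ such that the following holds for all small $\eps$. In a move, let the incoming and outgoing shifts be given by \eqref{shift}, and let the other shifts be unchanged. Then $N$ does not increase. Moreover, $\Upsilon$ decreases by at least $c_1|\alpha\beta|$, with $c_1>0$ independent of $\eps$.
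\end{lemma}

\begin{proof}
We choose $K_0$ large, an auxiliary $\alpha_0>0$ small, then $K_1,K_2,K_3$ large in this order, and finally $\eps$ small. Constants $C'$ may depend on $K_0$ and $\alpha_0$.

\emph{Step 1: reduction.} For a front outside the move, $A$ can increase only in type (C) with a rarefaction $-e$. It then increases by at most $e$, while $P$ drops by $c_0e$. So the weights of these fronts do not increase.

Since the speeds are $[B^\eps]/[v]$, \eqref{shift} shows that the signed sum of strength times shift is the same before and after the move. If $\lambda_\alpha>\lambda_\beta$, the outgoing shifts are linear in the incoming ones. It then suffices to shift one incoming front $\alpha_*$ and not the other, $\beta_*$. An outgoing front of speed $\lambda'$ gets the shift
\[
\xi'=\xi_{\alpha_*}\frac{\lambda'-\lambda_{\beta_*}}{\lambda_{\alpha_*}-\lambda_{\beta_*}} .
\]
Call an outgoing front transmitted if it has the family of $\alpha_*$, and reflected otherwise. Let $\mathscr R\,|\alpha_*\xi_{\alpha_*}|$ be the sum of $|\text{strength}\times\text{shift}|$ over the reflected fronts. Lemma \ref{lem:moves} gives
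\begin{equation}\label{R}
\mathscr R\le C|\beta_*| ,
\end{equation}
and $\mathscr R=0$ in type (B). The transmitted terms all have one sign: there are two of them only for a split rarefaction, and their speeds are then on the same side of $\lambda_{\beta_*}$. By the conservation just noted, their sum is at most $(1+\mathscr R)|\alpha_*\xi_{\alpha_*}|$ in absolute value.

Let $Q_t$ and $Q_r$ be the largest ratios to $\mathscr W_{\alpha_*}$ of the weights of the transmitted and of the reflected fronts. We shall prove
\begin{equation}\label{Q}
Q:=(1+\mathscr R)Q_t+\mathscr RQ_r\le1,
\end{equation}
and even $Q\le1-c_0|\beta_*|$ unless $\alpha_*$ is the left front in type (B) or (C). This proves the lemma, the claim on $\Upsilon$ being the case $\zeta_0=0$, $\zeta_1=1$. It covers $\lambda_\alpha=\lambda_\beta$ too, since the outgoing strength times shift is then $\alpha\xi_\alpha+\beta\xi_\beta$.

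\emph{Step 2: type (A).} By symmetry let $\alpha_*=\alpha$. The term with $K_0$ contributes at most $e^{CK_0|\beta|}$ to $Q_t$ and at most $e^{K_0V}$ to $Q_r$.

If $\beta>0$, the rear value of $\sigma$ rises by at least $c_0\beta$. The quantity $A$ can rise only through splitting, and then by at most $\eps\le\delta\beta$. So
\[
Q\le(1+C'\beta)e^{-c_0K_1\beta+K_2\delta\beta}\le e^{-\beta}.
\]
If $\beta<0$, then $|\beta|\le\eps$. The quantity $A$ falls by $|\beta|$ for the transmitted front and does not rise for the reflected ones. So
\[
Q\le(1+C|\beta|)e^{(C'+CK_1-K_2)|\beta|}+C'|\beta|e^{CK_1\eps}\le1-|\beta| .
\]

\emph{Step 3: type (B).} The outgoing front has the rear state and the value of $A$ of the left front. Its positive part $(\alpha+\beta)_+$ is smaller than $\alpha_+$ or $\beta_+$ by at most the drop in $P$. So $Q\le1$ if $\alpha_*=\alpha$. If $\alpha_*=\beta$, then $Q\le e^{-K_1\alpha-K_2\alpha_-}\le e^{-K_1|\alpha|}$.

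\emph{Step 4: type (C).} If $\beta_*=-e<0$, then
\[
Q\le(1+C'e)\exp\big((CK_1+K_2-c_0K_3)e\big)\le\exp(-e).
\]
Now let $\beta_*>0$. If $\alpha_*=-e<0$, then $A$ may rise by $e$, and $\sigma'$ may lie below $\sigma_L$ by $e$. The drop in $P$ pays for both. So in what follows we may treat $A$ and $P$ as unchanged and assume $\sigma'\ge\sigma_L$.

If $\alpha_*=\beta$, the rear value of $\sigma$ rises by at least $\sigma_L-\sigma_M\ge\alpha$. So $Q\le(1+C'\alpha)e^{-K_1\alpha}\le e^{-\alpha}$.

If $\alpha_*=\alpha\ge\alpha_0$, then $\omega\ge0$, $\mathscr R\le C\omega/\alpha_0^2$, $\alpha'\ge\alpha-\omega$ and $\sigma'-\sigma_L\ge\omega$. So $Q\le(1+C'\omega)e^{-K_1\omega}\le1$.

There remains the case $\alpha_*=\alpha<\alpha_0$, where a weak front overtakes the shock $\beta$. We claim that $\mathscr R\le\mathscr R_*$ for a constant $\mathscr R_*<1$, provided that $|\alpha|$ and $\eps$ are small. For small $\beta$ this follows from \eqref{R}. For $\beta$ bounded below, \eqref{Delta} shows that, uniformly as $\alpha,\eps\to0$,
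\[
\mathscr R\to\frac{1-D_1}{1+D_1}\cdot\frac{1+\nu}{1-\nu},\qquad\nu=\frac{j}{\rho_Mc(\rho_M)},
\]
where $D_1$ and $j$ belong to the exact shock with densities $\rho_R<\rho_M$. By \eqref{j}, $\nu^2\le2\ell/(e^{2\ell}-1)<e^{-\ell}$. By Lemma \ref{lem:polar}(c), $D_1>e^{-\ell/2}>\nu$. So the limit is less than $1$, and the claim follows.

In this case $\alpha'-\alpha_+\ge c_0\beta$. Indeed, if $\alpha>0$ then $\alpha'\ge\varphi^\delta(\sigma_R,\sigma_L)\ge\alpha+c_0\beta$, and if $\alpha<0$ then $\alpha'\ge\beta-\eps$. Therefore
\[
Q\le(1+\mathscr R)e^{-c_0K_0\beta}+\mathscr Re^{K_0\alpha_0}.
\]
Let $\mathscr R'=\min\{2C\beta,(1+\mathscr R_*)/2\}$, with $C$ from \eqref{R}. Choose $K_0$ so that $e^{-c_0K_0\beta}\le(1-\mathscr R')/(1+\mathscr R')$ for all $\beta>0$. Then choose $\alpha_0$ so small that $\mathscr Re^{K_0\alpha_0}\le\mathscr R'$. This gives \eqref{Q}.
\end{proof}

The $K_i$ are now fixed, so all weights lie between two positive constants.

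\subsection{Sequences of interactions}
For a sequence of moves let $I=\sum|\alpha\beta|$. It is finite by Lemma \ref{lem:weight}. We first show that the larger shocks are fixed once $I$ is less than a small number $\iota=\iota(\eps)>0$.

Let $I<\iota$. A shock of strength at least $\delta/4$ changes its strength by at most $C|\alpha\beta|/\delta$ in a move. Its partner in the move, and any outgoing front of the other family, has strength $O(\iota/\delta)$. A move between two fronts weaker than $\delta/4$ produces strengths at most $\delta/4+\sqrt\iota$. So a shock that ever exceeds $\delta/2$ continues a shock of the initial list, and its strength varies by $O(\iota/\delta)$ in all. At most $2V/\delta$ initial strengths lie in $[\delta/2,\delta]$. Hence, if $\iota$ is small, there is a level in $(\delta/2,\delta)$ that no shock ever crosses.

Call the shocks above this level \emph{strong}. They are neither created nor destroyed, and they never meet one another. A move without a strong shock is of type (B), or of type (A) with unchanged strengths. The strong shocks divide the list into \emph{zones}. A \emph{pocket} is a zone with a strong $1$-shock on its left and a strong $2$-shock on its right.

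Call an infinite sequence of moves \emph{fair} if no strong $2$-shock keeps the same right neighbor forever, and no strong $1$-shock keeps the same left neighbor forever. Here ``the same neighbor'' means one strong shock, or one front that takes part in no further move. By \eqref{speed}, such a neighbor approaches the strong shock with relative speed at least $c_0\delta$.

\begin{lemma}\label{lem:pocket}
Consider an infinite sequence of moves with $I<\iota$.
\begin{itemize}
\item[(a)] There is a pocket whose two shocks each absorb infinitely many fronts from inside it.
\item[(b)] If the sequence is fair, the list eventually consists of these two shocks and the fronts between them. The total strength of the latter tends to zero. The Riemann list of the end states consists of two shocks, which are the limits of the two strong shocks.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A move inside a zone either reduces the number of its fronts, or keeps it and reduces the number of pairs in which a $2$-front precedes a $1$-front. A move with a bounding shock removes a front from the zone. So a zone that receives finitely many fronts takes part in finitely many moves.

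A zone receives $2$-fronts only at a strong $1$-shock on its left, and $1$-fronts only at a strong $2$-shock on its right, at most two per move. Take a zone that is not bounded on the left by a $1$-shock. It has finitely many $2$-fronts, so it can receive infinitely many fronts only if it is bounded on the right by a $2$-shock and the next zone takes part in infinitely many moves. That next zone is of the same kind. By induction from the right, all such zones take part in finitely many moves. By symmetry, so does every zone that is not a pocket.

Hence some pocket takes part in infinitely many moves, and its neighboring zones in finitely many. One of its shocks must then absorb infinitely many fronts from inside. All but finitely many of these were emitted by the other shock, which therefore absorbs infinitely many too.

(b) The zones adjacent to this pocket are eventually untouched. By fairness, its two shocks then have no outer neighbors. The number of $2$-fronts between a given $2$-front in the pocket and the strong $2$-shock never increases, and each absorption by that shock lowers it. So every $2$-front, and likewise every $1$-front, is eventually absorbed or cancelled, possibly after merging with others. The total strength in the pocket at a given stage is therefore at most $2/\delta$ times the remaining part of $I$, plus twice the remaining drop in $P$. Both tend to zero. Any limit of the states in the pocket solves \eqref{mid} with $\varphi^\delta$, and that solution is unique.
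\end{proof}

\begin{lemma}\label{lem:block}
Replace a block of fronts by its Riemann list, with the old and new shifts given by \eqref{shift}. Then neither $N$ nor $\Upsilon$ increases. If no $1$-shock stronger than $\delta/2$ precedes a $2$-shock stronger than $\delta/2$ in the block, then either the replacement is a finite sequence of moves, or $\Upsilon$ drops by at least $c_1\iota$.
\end{lemma}

\begin{proof}
Perform moves in the block, always choosing one with the largest $|\alpha\beta|$. If this stops, it stops at the Riemann list, by Lemma \ref{lem:irred}. Otherwise the products $|\alpha\beta|$ tend to zero, so a tail of the sequence has $I<\iota$ and is fair. By Lemma \ref{lem:pocket}(b), $N$ and $\Upsilon$ converge to their values for the Riemann list. In both cases Lemma \ref{lem:weight} gives the first claim. Under the extra hypothesis the block has no pocket, so an infinite sequence must have $I\ge\iota$.
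\end{proof}

\begin{lemma}\label{lem:zeno}
Let the fronts of a list travel with their speeds, without passing one another. At each of the times $t_1<t_2<\cdots$, let a finite, nonempty sequence of moves be applied to coinciding fronts. Then $t_n\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $t_n\to t_*<\infty$. Discarding finitely many moves, we have $I<\iota$. Take the pocket from Lemma \ref{lem:pocket}(a). By \eqref{speed}, the mass $\int\rho\,dy$ in it grows at a rate at least $c_0-C\delta>0$. So its width is bounded below near $t_*$. A front emitted by one of its shocks close enough to $t_*$ cannot reach the other, and neither can a front into which it merges. Only finitely many fronts were emitted earlier, which contradicts Lemma \ref{lem:pocket}(a).
\end{proof}

The \emph{front tracking solution} with piecewise constant data is now defined as usual. Each initial jump, and each block of fronts meeting at a point, is replaced by its Riemann list. In a block that meets at a positive time the speeds decrease, so no $1$-front precedes a $2$-front. By Lemma \ref{lem:block}, all but finitely many replacements are finite sequences of moves. By Lemma \ref{lem:zeno}, the solution exists for all $t$ and has finitely many meeting points in bounded time.

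\subsection{Dependence on the positions of the fronts}
A list $\Lambda$ and a non-decreasing vector of positions $\mathbf y=(y_\alpha)$ define a piecewise constant function. Let $U^{\mathbf y}$ be the front tracking solution with these data.

\begin{proposition}\label{prop:shift}
For all $T>0$ and all position vectors $\mathbf y,\mathbf y'$,
\begin{equation}\label{lipshift}
\|U^{\mathbf y}(T)-U^{\mathbf y'}(T)\|_{L^1}\le C\,N(\Lambda,\mathbf y'-\mathbf y),
\end{equation}
with $C$ independent of $\eps$ and $T$.
\end{proposition}

\begin{proof}
Let $\xi=\mathbf y'-\mathbf y$ and $U^p=U^{\mathbf y+p\xi}$ for $0\le p\le1$.

\emph{Step 1: the derivative in $p$.} The \emph{history} of $U^p$ up to time $T$ records which fronts coincide initially, which blocks meet later, and in what order. There are countably many histories. A history determines all states and speeds, and it makes all meeting points affine functions of $p$. So each history occurs on an interval of $p$.

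In the interior of this interval, the derivatives in $p$ of the front positions satisfy \eqref{shift} at every meeting point. By Lemma \ref{lem:block}, $N$ does not increase in time. So $p\mapsto U^p(T)$ is locally Lipschitz there, with constant $CN(\Lambda,\xi)$. This covers all but countably many $p$. Hence \eqref{lipshift} follows once $p\mapsto U^p(T)$ is known to be continuous.

\emph{Step 2: an induction.} Call $\mathbf y$ \emph{separated} if no $1$-shock and $2$-shock, both stronger than $\delta/2$, have the same position. Let $H(E)$ be the statement that \eqref{lipshift} holds for all $T$ whenever $\Upsilon(\Lambda)<E$ and the whole segment $[\mathbf y,\mathbf y']$ is separated. The statement $H(0)$ is vacuous. Assuming $H(E)$, we shall prove that $U^p(T)\to U^0(T)$ as $p\downarrow0$ in each of the cases
\begin{equation}\label{cases}
\Upsilon(\Lambda)<E,\qquad\text{or}\qquad\Upsilon(\Lambda)<E+c_1\iota\ \text{ and }\mathbf y\text{ is separated}.
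\end{equation}
By Step 1, the second case gives $H(E+c_1\iota)$. So $H(E)$ holds for all $E$, and the first case then proves the proposition.

\emph{Step 3: stages.} Suppose that, for all small $p>0$, the solution $U^p$ at a time $t_n+p\zeta_n$ is given by a fixed list $\Lambda_n$ with positions $\mathbf y^n+p\xi^n$, and that $(\Lambda_n,\mathbf y^n)$ represents $U^0(t_n)$. This holds for $n=0$, with $t_0=\zeta_0=0$. Group the fronts with equal $y^n_\alpha$ into \emph{clusters}. For each cluster, let $\widehat U$ be the front tracking solution starting from its fronts at the positions $\xi^n_\alpha$. The scheme commutes with dilations. So near the cluster $U^p$ is a copy of $\widehat U$ contracted by the factor $p$, until fronts from different clusters meet.

Suppose that every $\widehat U$ has finitely many meeting points. Each then ends with a list of non-decreasing speeds. Merging the parallel fronts in it gives the Riemann list, by Lemma \ref{lem:irred}. So these lists, with their limit positions for $p=0$, represent $U^0$ up to the first time $t_{n+1}$ at which fronts from different clusters meet. Taking $\zeta_{n+1}$ sufficiently negative, we reach stage $n+1$. In its clusters the speeds are non-increasing, so no $1$-front precedes a $2$-front.

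If there are infinitely many stages, then by Lemma \ref{lem:block} all but finitely many consist of finitely many moves. Lemma \ref{lem:zeno}, applied to the limit positions, gives $t_n\to\infty$. All solutions are uniformly Lipschitz in time with values in $L^1$. So $U^p(T)\to U^0(T)$, unless at some stage with $t_n<T$ one of the $\widehat U$ has infinitely many meeting points.

\emph{Step 4: infinitely many meeting points.} Consider the first such stage. In each such $\widehat U$ the meeting times tend to infinity. A tail of its evolution is thus a fair sequence of moves with $I<\iota$, and Lemma \ref{lem:pocket}(b) applies to it.

Fix $t'\in(t_n,T)$ so close to $t_n$ that different clusters have not met by time $t'$. In $U^p(t')$, a cluster with finitely many meeting points has become a fixed list with converging positions. Each other cluster has become two shocks enclosing fronts of total strength $o(1)$. These shocks converge, in states and in position, to the two shocks of the Riemann list. The limit list $\Lambda'$, with the limit positions, represents $U^0(t')$.

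We have $\Upsilon(\Lambda')\le\Upsilon(\Lambda)$. If $\mathbf y$ is separated, then no cluster contains a $1$-shock preceding a $2$-shock with both stronger than $\delta/2$. By Lemma \ref{lem:pocket}(a), an infinite evolution then has $I\ge\iota$, so $\Upsilon(\Lambda')\le\Upsilon(\Lambda)-c_1\iota$. In both cases of \eqref{cases}, therefore, $\Upsilon(\Lambda')<E$.

Now connect $U^p(t')$ to $U^0(t')$. In each pocket, let $U_M$ be the middle state of the Riemann list. Replace $U^p(t')$ by $U_M$ between the left shock and a point $s$, and let $s$ slide across the pocket. While $s$ lies between two consecutive fronts, this is a segment of positions for a fixed list, in which only the weak Riemann list at $s$ moves. Afterwards move all fronts to their limit positions.

The sum of the quantities $N$ over these finitely many segments is $o(1)$. Every list used differs from $\Lambda'$ by $o(1)$ in its states and by extra fronts of total strength $o(1)$. So it is admissible and has $\Upsilon<E$. All positions are separated, because fronts of different families in $\Lambda'$ have different limit positions. By $H(E)$, applied from time $t'$, we get $\|U^p(T)-U^0(T)\|_{L^1}=o(1)$.
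\end{proof}

\subsection{The boundary and the limit $\eps\to0$}\label{sec:wall}
From now on $y$ denotes the distance $y-b(t)$ from the wall. With $F^0$ the flux in \eqref{hsd}, the problem for $\tau=0$ is
\begin{equation}\label{frame}
\partial_tU+\partial_y\big(F^0(U)-b'(t)U\big)=0\quad(y>0),\qquad v(t,0+)=b'(t).
\end{equation}
Fix a regular region $\mathcal Z$. Let $\mathcal D_V$ be the set of functions $U:(0,\infty)\to\mathcal Z$ with $\|U\|_{L^\infty}+\TV U\le V$.

\begin{proposition}\label{prop:S}
There are maps $S(t,s)$, $t\ge s\ge0$, of $\bigcup_V\mathcal D_V$ into itself, with $S(s,s)=\mathrm{id}$ and $S(t,r)S(r,s)=S(t,s)$, which have the following properties. For each $V$ there are constants $C,L,\bar\lambda$ such that, for $U,U'\in\mathcal D_V$:
\begin{itemize}
\item[(i)] $t\mapsto S(t,s)U$ is a weak solution of \eqref{frame}, stays in $\mathcal D_C$, and is Lipschitz in $L^1$.
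\item[(ii)] For an interval $J\subset(0,\infty)$, let $J^+$ be its $\bar\lambda(t-s)$-neighborhood in $(0,\infty)$. Then
\[
\|S(t,s)U-S(t,s)U'\|_{L^1(J)}\le L\|U-U'\|_{L^1(J^+)}.
\]
\item[(iii)] $\TV\{S(t,s)U;J\}\le C\TV\{U;J^+\}$ if $J^+$ does not reach the wall. Otherwise the same holds with $C|v(0+)-b'(s+)|+C\TV\{b';[s,t]\}$ added on the right.
\item[(iv)] If $U$ has a single jump and is otherwise constant, then near that jump and for short times $S(t,s)U$ is the Riemann solution of \eqref{hsd}, written in the present coordinates.
\end{itemize}
\end{proposition}

\begin{proof}
Sample $b'$ at finitely many points and round upward to $\eps\mathbb Z$, letting the number of points grow slowly as $\eps\to0$. This gives step functions $b'_\eps\ge\inf b'$ that converge uniformly to $b'$, with $\limsup\TV\{b'_\eps;[s,t]\}\le\TV\{b';[s,t]\}$.

While $b'_\eps$ is constant, extend $\sigma$ evenly and $v-b'_\eps$ oddly to $y<0$, and apply front tracking to $(\sigma,v-b'_\eps)$. The symmetry persists, so $v=b'_\eps$ at the wall. At a jump of $b'_\eps$, restrict to $y>0$ and extend anew. As the jump belongs to $\eps\mathbb Z$, the fronts away from the wall keep their states in $y>0$, and only their speeds change. The Riemann list at the wall is replaced, and $\sum|\alpha|$, $P$ and $A_\alpha$ change by at most $2|\Delta b'_\eps|$. This defines $S^\eps(t,s)$ on piecewise constant data.

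By \eqref{inv}, the states in $y>0$ stay in $\mathcal Z$. A mirror state has the invariants $(w,z)=(2b'_\eps-z,2b'_\eps-w)$, and $w_-+z_+\le2b'_\eps$. It follows that $w(U)-z(U')\ge w_--z_+$ whenever $U$ precedes $U'$ in the extension. By \eqref{NV} and \eqref{dbound}, all lists are admissible, for some $\sigma_*>\sigma_\vac$ and a larger $V$ that do not depend on $\eps$.

Let $U,U'$ be piecewise constant and equal for large $y$. Let $U^p$ equal $U'$ on $(0,p)$ and $U$ on $(p,\infty)$. After extension, this path is a finite union of segments of positions, with $N\le C|U(p)-U'(p)|$ for the velocity of the path. Proposition \ref{prop:shift} thus gives an $L^1$ Lipschitz estimate between consecutive jumps of $b'_\eps$. In particular, $p\mapsto S^\eps(t,s)U^p$ is continuous.

Now repeat Step 1 of that proposition on all of $[s,t]$, including in the history the fronts that lie on the wall at the jumps of $b'_\eps$. These fronts, and those that replace them, have zero shift. So at each jump, $N$ is multiplied by at most $\exp(2(K_2+K_3)|\Delta b'_\eps|)$. The product of these factors is bounded, and hence
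\[
\|S^\eps(t,s)U-S^\eps(t,s)U'\|_{L^1}\le L\|U-U'\|_{L^1},
\]
with $L$ independent of $\eps,s,t$.

The speeds are bounded by some $\bar\lambda$, so we may modify the data outside $J^+$. This gives (ii) for $S^\eps$, and, with Proposition \ref{prop:tvd} and \eqref{G}, also (iii). The maps $S^\eps$ are thus equicontinuous in $(t,s,U)$ for the $L^1_{loc}$ topology. By Helly's theorem and a diagonal argument, there is a sequence $\eps\to0$ along which $S^\eps(t,s)U_\eps$ converges whenever $U_\eps\to U$ in $L^1_{loc}$ within some $\mathcal D_V$. The limit $S(t,s)U$ inherits the composition law, (ii) and (iii). By \eqref{speed}, the total error in the jump conditions is $O(\delta)$ per unit time, which gives (i). Riemann lists converge to exact Riemann solutions, which gives (iv).
\end{proof}

\section{Convergence rate of the hypersonic similarity}\label{sec:rate}

\begin{proposition}\label{prop:err}
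For each $V$ there are $\tau_1>0$ and $C$ with the following property. If $0\le\tau\le\tau_1$ and $U$ is any entropy solution of \eqref{sys}--\eqref{data} with $U(t)\in\mathcal D_V$ for all $t$, then
\[
\|U(T)-S(T,0)U_0\|_{L^1}\le CT\tau^2\qquad(T>0).
\]
\end{proposition}

\begin{proof}
On the range of $U$, the functions $W-\mathrm{id}$ and $F-F^0$ are $O(\tau^2)$ in $C^1$. Hence $U$ is Lipschitz in $t$ with values in $L^1$, and it satisfies the equation in \eqref{frame} up to a measure bounded by $C\tau^2|\partial_yU|$. Also, $v(t,0+)=b'(t)+O(\tau^2)$ for a.e.\ $t$.

Put $\Xi(s)=U(s)-S(s,t)U(t)$ for $s\ge t$. We claim that, for a.e.\ $t$ and every $R$,
\begin{equation}\label{local}
\limsup_{r\downarrow0}\frac1r\|\Xi(t+r)\|_{L^1(0,R)}\le C\tau^2,
\end{equation}
with $C$ independent of $t$ and $R$. By Proposition \ref{prop:S}(ii), the Lipschitz function $t\mapsto\|U(T)-S(T,t)U(t)\|_{L^1(0,R)}$ then has derivative at most $C\tau^2$ in absolute value. It vanishes at $t=T$, so the proposition follows on letting $R\to\infty$.

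Almost every $t$ has the following properties. First, $b'$ is continuous at $t$, and the boundary relation holds at $t$. Second, $t$ is a Lebesgue point of $s\mapsto\TV\{U(s);J\}$ for every open interval $J$ with rational endpoints. Third, every jump of $U(t,\cdot)$ is an approximate jump point of $U$ as a function of two variables; see \cite[Theorem 2.6]{bressan} or \cite{bdl}. The blow-up at such a point is a shock of \eqref{sys}, by Lemma \ref{lem:ent}. Fix such a $t$, and take $\bar\lambda$ larger than all speeds that occur.

Let $\eta_0>0$ be small. Cover $(0,R]$ by finitely many open rational intervals $J$, each point lying in at most two. We can arrange that $U(t)$ has variation $V_J\le\eta_0$ on $J$, apart from at most one jump at a point $y_J$, and that the interval at the wall has no such exceptional jump.

\emph{The cone $|y-y_J|\le\bar\lambda(s-t)$.} On its section at $s=t+r$, the function $U$ is within $o(r)$ in $L^1$ of a single shock of \eqref{sys}. By Proposition \ref{prop:S}(ii) and (iv), $S(s,t)U(t)$ is within $o(r)$ of the Riemann solution of \eqref{hsd} with the same two states. Recall that $D/\ell$ and $j$ are smooth in $\tau^2$. So this Riemann solution consists of a shock whose speed differs by $O(\tau^2)$, and of a second wave of size $O(\tau^2|[U]|)$. The cone thus contributes at most $C\tau^2|[U](y_J)|$ to \eqref{local}.

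\emph{The trapezoids.} Shrink $J$ at the speed $\bar\lambda$ from its endpoints, except at the wall, and remove the cone. This leaves one or two trapezoids. For small $r$, the cones and trapezoids cover $(0,R]$. Let $V(s)$ be the variation of $U(s)$ on the section of one trapezoid. The variation in the cone is at least $|[U](y_J)|-o(1)$, so the Lebesgue property gives
\[
\limsup_{r\downarrow0}\frac1r\int_t^{t+r}V(s)^i\,ds\le V_J^i\qquad(i=1,2).
\]
Let $\bar U$ be a value of $U(t)$ on the base, and let $\mathsf A=DF^0(\bar U)-b'(t)\,\mathrm{Id}$. On the section, $|U(s)-\bar U|\le V(s)+V_J+o(1)$. By Proposition \ref{prop:S}(iii), the variation of $S(s,t)U(t)$ and its distance from $\bar U$ are at most $CV_J+o(1)$, or $C(V_J+\tau^2)+o(1)$ at the wall.

Therefore $\Xi(t)=0$, and $\partial_s\Xi+\mathsf A\,\partial_y\Xi$ is a measure whose mass on the trapezoid, up to time $t+r$, is at most
\[
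C(\tau^2+V_J)V_J\,r+o(r),
\]
with an additional $C\tau^4r$ at the wall. Away from the wall, diagonalizing $\mathsf A$ and integrating along its characteristics bounds the $L^1$ norm of $\Xi(t+r)$ by a constant times this mass.

At the wall, the eigenvalues $\bar v-b'(t)\mp c(\bar\rho)$ of $\mathsf A$ have opposite signs and are bounded away from zero. The component that travels toward the wall, and the time integral of its trace, are bounded as before. Both eigenvectors $(\bar\rho,\mp c(\bar\rho))$ have a nonzero $v$-component, and the $v$-component of $\Xi$ has trace $O(\tau^2)$. So the trace of the other component is bounded by that of the first plus $C\tau^2$. This adds $C\tau^2r$.

Summing over $J$ bounds the left side of \eqref{local} by $C(\tau^2+\eta_0)$. Let $\eta_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By \eqref{inv}, the solution $U^{(0)}$ of Section \ref{sec:glimm} stays in every regular region that contains the values of $U_0$. Suppose that another entropy solution has its values in a regular region. Then so do $U_0$ and $U^{(0)}$. Proposition \ref{prop:err} with $\tau=0$ shows that both solutions equal $S(t,0)U_0$. The Lipschitz estimate is Proposition \ref{prop:S}(ii).

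(ii) On the set of states of Section \ref{sec:glimm}, the functions $\theta$, $\sigma$ and $\theta_b$ differ from their values for $\tau=0$ by $O(\tau^2)$. By \eqref{inv} and the strict inequality in \eqref{NV}, all $U^{(\tau)}$ with small $\tau$ take values in one slightly larger regular region. By \eqref{tvU} they lie in one set $\mathcal D_V$. Proposition \ref{prop:err} now gives \eqref{rate}.

(iii) Take $U_0=(1,0)$ and $b=b_0x$ with $b_0>0$. The solution is a single shock from the vertex. Behind it $v^{(\tau)}=(1+\tau^2u^{(\tau)})b_0$, whereas $v^{(0)}=b_0$. The limiting density $\rho_1$ behind the shock exceeds $1$, so $u^{(\tau)}\to-\frac12b_0^2-h(\rho_1)<0$. Hence $|v^{(\tau)}-v^{(0)}|\ge c_0\tau^2$ on a fixed sector along the wall. The left side of \eqref{rate} is thus bounded below by a positive multiple of $x\tau^2$.
\end{proof}

\end{document}
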